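\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\title{Nowhere continuous optimal transport\\ of smooth vector and matrix densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\maketitle
\vspace{-8ex}
\begin{abstract}
We show that the two-point problem in the gauge-theoretic optimal transport of Khesin and Modin admits no partial regularity theorem. On every closed Riemannian manifold of dimension at least two there are smooth vector densities, and smooth matrix densities, whose optimal transport is unique, is given by a measure-preserving bijection, and is discontinuous at every point. The same happens for the quadratic cost between smooth closed submanifolds of Euclidean space. In particular, the De Philippis--Figalli theorem is false without the twist condition, even for a unique and invertible optimal map. A second construction gives smooth data whose unique optimal plan, over an open set of almost full measure, charges no $C^{1,\beta}$ graph.
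\end{abstract}

\tableofcontents

\section{Introduction}

The two-point problem for scalar densities on a closed Riemannian manifold is governed by two theorems. By Brenier \cite{Br} and McCann \cite{Mc}, it has a unique solution, given by a map. By De Philippis and Figalli \cite{DF}, if the densities are smooth and positive, this map is a diffeomorphism outside a closed set of measure zero. Thus a shortest path may tear the manifold, but only along a negligible set of cracks.

Khesin and Modin \cite{KM} extended the Riemannian geometry of optimal transport to vector half-densities and matrix densities, by letting gauge transformations act along with diffeomorphisms. They derived the geodesic equations, solved them for short times, and left the non-convex two-point problem open. Its relaxation is a Kantorovich problem whose cost depends on the data and need not be \emph{twisted}. For such costs it is known that mass can split and that minimizers can fail to be unique \cite{GM,MPW}. One could hope that nothing worse occurs, so that a unique solution with smooth data is still smooth away from cracks.

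In this paper we prove that this hope fails, both for vector and matrix densities and in the classical theory. A unique optimal map may tear the manifold at every point.

\subsection*{Overview of the main results}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ with a smooth positive probability density $\varrho$. We call a measurable map \emph{nowhere continuous} if no map equal to it almost everywhere has a point of continuity. A cost $c(x,y)$ is \emph{nondegenerate} where it is smooth and $\det\partial^2_{xy}c\ne0$.

\paragraph*{Failure of continuity}
\begin{theorem}[{\bf = Theorem \ref{thm:main}$'$}]\label{thm:A}
For all sufficiently large $k$ there are smooth maps $v_0,v_1\colon M\to S^{k-1}$ such that the optimal plan between the half-densities $v_0\otimes\sqrt\varrho$ and $v_1\otimes\sqrt\varrho$ is unique and is induced by a nowhere continuous $\varrho$-preserving bijection $T$. The time-one maps of every minimizing sequence of smooth paths converge to $T$ in measure. The same holds for smooth positive-definite $k\times k$ matrix densities.
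\end{theorem}

The cost is nondegenerate on the support of the plan, and both $v_0$ and $v_1$ can be taken close to the same constant in any H\"older norm of exponent less than one. The construction also applies to the standard quadratic cost.

\begin{theorem}[{\bf = Corollary \ref{cor:euclid}$'$}]
There are two smooth embeddings of $M$ in a Euclidean space such that the optimal plan between the two images of $\varrho$, for the cost $|x-y|^2$, is unique and is induced by a nowhere continuous bijection.
\end{theorem}

Corollary \ref{cor:DF} gives a version on open subsets of $\R^n$ which satisfies every hypothesis of \cite[Theorem 1.3]{DF} except the two twist conditions.

\paragraph*{Failure of smoothness on measurable pieces}
The map $T$ above switches between finitely many smooth branches. One may ask whether an optimal plan is at least carried by smooth branches. This is false as well.

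\begin{theorem}[{\bf = Theorem \ref{thm:rough}$'$}]\label{thm:B}
For each $\delta>0$ and all sufficiently large $k$ there are smooth vector half-densities (respectively, matrix densities) with a unique optimal plan $\gamma$, and an open set $U\subset M$ with $\varrho(U)>1-\delta$, such that $\gamma|_{U\times M}$ vanishes on every $n$-dimensional $C^{1,\beta}$ submanifold of $M\times M$, for every $\beta>0$.
\end{theorem}

McCann, Pass and Warren \cite{MPW} proved that, for a nondegenerate cost, the support of an optimal plan lies locally in a Lipschitz $n$-manifold. A plan with absolutely continuous marginals therefore consists of countably many $C^1$ graphs over measurable sets. Our results show that this description is sharp in two ways. By Theorem \ref{thm:A} an optimal map need not follow a single branch on any open set, and by Theorem \ref{thm:B} the class $C^1$ cannot be improved in the H\"older scale.

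\medskip
{\bf Notations} We write $Q=[0,1]^n$. A \emph{plan} is a measure on a product with prescribed marginals. Measurable bijections are understood modulo null sets.

\medskip
{\bf Earlier work} Partial regularity for the quadratic cost on $\R^n$ is due to Figalli and Kim \cite{FK}, with a variational proof in \cite{GO}. The theorem of \cite{DF} covers nondegenerate costs for which $y\mapsto\partial_xc(x,y)$ and $x\mapsto\partial_yc(x,y)$ are injective. Without twist, regularity is known in special geometries, notably for boundaries of convex bodies \cite{GM,JK}. Uniqueness without twist is related to extremal doubly stochastic measures \cite{AKM}, which can be very irregular \cite{Lo}. The difficulty in Theorem \ref{thm:A} is that an irregular plan must be the \emph{only} plan on its closed support, and this support must lie in finitely many smooth graphs.

The closest work is that of McCann and Rifford \cite{MR}, who introduced the multivalued dynamics generated by a non-twisted cost in order to study uniqueness. Both of our examples are designs of this dynamics. Non-twisted costs that attain their minimum on several graphs appear in \cite[Section 3]{MPW}. We also borrow the recovery of a set from its row and column sums \cite{Lor}, the language of measurable fractional matchings (see \cite{BKS}), the coding of words by baker's maps (see \cite{Mo}), and the appearance of Weierstrass functions as invariant graphs \cite{KMY}. The static problem is the $TL^2$ problem of \cite{GS,Th} with values in a manifold. Its link to the dynamical problem is a routine approximation in the spirit of \cite{BG}, included for completeness.

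\medskip
{\bf Organization of the paper} Section \ref{sec:setting} states the two-point problem and its relaxation. In Section \ref{sec:cube} we build a nowhere continuous rearrangement of the cube that is determined by its closed support. Section \ref{sec:main} realizes it as an optimal transport of vector and matrix densities. Section \ref{sec:rough} contains the second construction, and Section \ref{sec:questions} lists open questions. The approximation argument is in the appendix.

\section{The two-point problem and its relaxation}\label{sec:setting}

\subsection{Vector and matrix densities}
We recall the two balanced models of \cite{KM}. A vector half-density is $v\otimes\sqrt\varrho$ with $v\colon M\to S^{k-1}$. A matrix density is $S\otimes\varrho$, where $S(x)$ is a positive-definite symmetric $k\times k$ matrix of unit trace. A smooth path is driven by a vector field $u$ and a matrix field $a$ through $\dot\varrho+L_u\varrho=0$ and, respectively,
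\[
\dot v+\nabla_uv=av,\quad a\in\mathfrak{so}(k),\qquad\text{or}\qquad
\dot S+\nabla_uS=aS+Sa^\top,\quad \tr(aS)=0 .
\]
The \emph{two-point problem} is to minimize the action $\int_0^1\!\int_M(|u|^2+\tr(aa^\top))\varrho\,dt$ with given endpoints.

Minimizing $\tr(aa^\top)$ for a given right-hand side $\xi$ defines a Riemannian metric on the fiber $\mathcal F$ in which $v$ or $S$ takes its values. The minimizer $a$ depends smoothly on the point and on $\xi$. In the vector case $a=\xi v^\top-v\xi^\top$, so $\mathcal F$ is the sphere with twice the round metric. In the matrix case the metric is invariant under conjugation by $\mathrm O(k)$ and equals $\frac{k^2}4\tr(\xi^2)$ at $S=I/k$.

In both cases a state is thus a pair $(\varrho,s)$ with $s\colon M\to\mathcal F$. If $\varphi_t$ is the flow of $u$, the action minimized over $a$ is
\begin{equation}\label{eq:action}
\int_M\int_0^1\Big(|\dot\varphi_t|^2+\big|\tfrac d{dt}(s_t\circ\varphi_t)\big|_{\mathcal F}^2\Big)dt\,\varrho_0 .
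\end{equation}

\subsection{Optimal plans}
\begin{definition}
An \emph{optimal plan} between $(\varrho_0,s_0)$ and $(\varrho_1,s_1)$ is a minimizer of $\int c\,d\gamma$ among plans $\gamma$ with marginals $\varrho_0,\varrho_1$, where
\begin{equation}\label{eq:cost}
c(x,y)=d_M(x,y)^2+d_{\mathcal F}(s_0(x),s_1(y))^2 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:relax}
Suppose that $s_0$ and $s_1$ take values in one strongly convex ball of $\mathcal F$. Then the infimum of the action equals $\min_\gamma\int c\,d\gamma$. If the optimal plan $\gamma$ is unique, then $(\id,\varphi_1)_*\varrho_0\to\gamma$ weakly along every minimizing sequence. If moreover $\gamma$ is induced by a map $T$, then $\varphi_1\to T$ in measure.
\end{proposition}

The proof is in Appendix \ref{app}. In particular, the irregularity of a unique optimal plan cannot be avoided by choosing another minimizing sequence.

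\section{A rigid rearrangement of the cube}\label{sec:cube}

The starting point is an elementary fact: a nonnegative array with a single nonzero entry is stably determined by its row and column sums. Passing to these sums compresses the information, so the step can be repeated infinitely often in a finite volume. We implement this with perfect matchings. Sparse changes at deep levels will then force changes on a dense set at the bottom level.

\subsection{Blocks and matchings}

\begin{definition}
A \emph{block} is a finite bipartite graph, with black and white vertices, together with
\begin{itemize}
\item a set of vertices called \emph{ports};
\item a family of \emph{admissible} matchings, each covering all vertices that are not ports;
\item an admissible perfect matching, called the \emph{reference} matching.
\end{itemize}
\end{definition}

We define blocks $G_j(\theta)$ for $j\ge0$ and $\theta\in[0,1)$. For each $j$ they are constant on each of finitely many intervals of $\theta$. The ports of $G_j(\theta)$ are labeled by words of length $j$ in the letters $0,\dots,21$, and ports of the same color have different labels.

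The block $G_0(\theta)$ is a single edge. Both ends are ports with the empty label, and both the edge and the empty matching are admissible.

To define $G_{j+1}(\theta)$, arrange the $121$ \emph{sub-blocks}
\[
G^d=G_j\Big(\frac{\theta+d}{121}\Big),\qquad d=11d_1+d_2,\quad 0\le d_1,d_2\le10,
\]
in a square, with $G^d$ in row $d_1$ and column $d_2$. Enlarge their disjoint union as follows.
\begin{enumerate}
\item For each word $w$ and row $a$, join all black ports labeled $w$ in this row to a new white vertex labeled $wa$. For each $w$ and column $a$, join all white ports labeled $w$ in this column to a new black vertex labeled $w(11+a)$. The new vertices are called \emph{nodes}. A node is created only if it has a neighbor.
\item For each $d$ and each admissible matching $m$ of $G^d$, let $[d,m]$ consist of $m$, the reference matchings of the other sub-blocks, and the edges joining the ports left uncovered by $m$ to their nodes. This is a matching, since different ports of $G^d$ have different nodes. It is called \emph{trivial} if $m$ is the reference matching.
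\item Select one of the matchings $[d,m]$, by the rule given below. To each node that it does not cover, attach a pendant vertex with the same label, called a \emph{buffer}. The ports of $G_{j+1}(\theta)$ are the buffers and the nodes without buffers.
\item Complete every $[d,m]$ by adding all buffer edges whose node it does not cover. The results are the admissible matchings. The completion of the selected matching is perfect, and it is the reference.
\end{enumerate}

The selection rule is this. Take an interval of $\theta$ on which all sub-blocks are constant. In it choose disjoint intervals of a common length $\epsilon_{j+1}>0$, one for each pair $(d,m)$, whose union $E_{j+1}$ has length at most $\epsilon_j/4$; here $\epsilon_0=1$. On the interval of $(d,m)$ select $[d,m]$. Outside $E_{j+1}$ select the trivial matching. Note that
\begin{equation}\label{eq:tail}
\sum_{i>j}|E_i|\le\epsilon_j/3 .
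\end{equation}

By construction, admissible matchings restrict to admissible matchings of sub-blocks, and every admissible matching of a sub-block extends to one of the block.

\begin{lemma}\label{lem:flex}
In every block, each port is left uncovered by some admissible matching, and each edge belongs to some admissible matching.
\end{lemma}
\begin{proof}
This holds for $j=0$. In the inductive step, the edges of sub-blocks are handled by extension. The edge from a port $p$ of $G^d$ to its node lies in $[d,m]$ whenever $m$ leaves $p$ uncovered. So each node is covered by some $[d,m]$, whose completion leaves its buffer, if any, uncovered. The trivial matching covers no node. Its completion contains all new buffer edges and leaves all nodes without buffers uncovered.
\end{proof}

Put $\tau\theta=121\theta\bmod1$. Let $\mathcal G$ be the union of all blocks under the inclusions $G_j(\theta)\subset G_{j+1}(\tau\theta)$. Every vertex of $\mathcal G$ has degree at least two. Its vertices and edges form countably many families parametrized by intervals of $\theta$, which gives meaning to ``almost every'' vertex or edge.

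\begin{lemma}\label{lem:limit}
The reference matchings stabilize almost everywhere to a perfect matching $m_\infty$ of $\mathcal G$, whose restriction to almost every block is admissible. If $G_j(\theta)$ is constant on an interval $J$ and $e$ is one of its edges, then $e\in m_\infty$ for a set of $\theta\in J$ of positive measure.
\end{lemma}
\begin{proof}
If $\tau\theta\notin E_{j+1}$, the reference matching of $G_{j+1}(\tau\theta)$ contains that of $G_j(\theta)$. Since $\tau$ preserves length, the first statement follows from \eqref{eq:tail} and the Borel--Cantelli lemma.

Choose $l>j$ so large that a branch of $\tau^{-(l-j)}$ maps all of $[0,1)$ into $J$. This branch singles out a copy of $e$ in each $G_l(\theta')$. By Lemma \ref{lem:flex}, the selected matching contains this copy for all $\theta'$ in one of the intervals of $E_l$. Remove those $\theta'$ for which $\tau^{i-l}\theta'\in E_i$ for some $i>l$. By \eqref{eq:tail} a set of length at least $2\epsilon_l/3$ remains, and on it the copy of $e$ belongs to $m_\infty$.
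\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $f\ge0$ be a measurable function on the edges of $\mathcal G$ whose sum at almost every vertex equals one. Then $f$ is almost everywhere the indicator of $m_\infty$.
\end{proposition}
\begin{proof}
For a port $p$ of a block $G$, define the \emph{deficit} $\partial f(p)\in[0,1]$ as one minus the sum of $f$ over the edges of $G$ at $p$. It equals the value of $f$ on the unique edge that leaves $G$ at $p$. Since $G$ has a perfect matching, it has as many black vertices as white ones. Hence
\begin{equation}\label{eq:balance}
\sum_{p\text{ black}}\partial f(p)=\sum_{p\text{ white}}\partial f(p).
\end{equation}
Put $D(G)=\sum_p|\partial f(p)-\partial m_\infty(p)|$. We claim that almost every block $G$ of positive level satisfies
\begin{equation}\label{eq:five}
\sum_dD(G^d)\le5D(G).
\end{equation}

For a node $\nu$ added in forming $G$, let $h_f(\nu)$ be the sum of the deficits of its neighbors in the sub-blocks. The corresponding port of $G$ has deficit $1-h_f(\nu)$ if it is $\nu$ itself, and $h_f(\nu)$ if it is a buffer. Thus
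\[
D(G)=\sum_\nu|h_f(\nu)-h_{m_\infty}(\nu)|=D_{\rm row}+D_{\rm col},
\]
where we separate the row nodes from the column nodes.

On $G$ the matching $m_\infty$ is the completion of some $[d^*,m]$. So it has no deficit in $G^d$ for $d\ne d^*$, and $h_{m_\infty}$ vanishes outside the row and the column of $d^*$. Consequently, the black deficits of $f$ outside that row add up to at most $D_{\rm row}$, and the white deficits outside that column add up to at most $D_{\rm col}$. Every $d\ne d^*$ lies outside the row or outside the column, so \eqref{eq:balance} gives
\[
\sum_{d\ne d^*}D(G^d)\le2D(G).
\]
Each node has at most one neighbor in $G^{d^*}$. The triangle inequality therefore gives $D(G^{d^*})\le D(G)+\sum_{d\ne d^*}D(G^d)\le3D(G)$, which proves \eqref{eq:five}.

Let $D_j=\int_0^1D(G_j(\theta))\,d\theta$. Integrating \eqref{eq:five} yields $121D_j\le5D_{j+1}$, and counting ports yields $D_j\le2\cdot22^j$. Hence, for every $i$,
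\[
D_j\le2\cdot22^j\Big(\frac{110}{121}\Big)^i ,
\]
so $D_j=0$. Finally, the deficits determine $f$. On a port--node edge $f$ is a deficit, and on a buffer edge or an edge of level zero it is one minus a deficit.
\end{proof}

\subsection{From matchings to volume-preserving maps}

\begin{theorem}\label{thm:cube}
For $n\ge2$ there is a compact set $\Gamma\subset Q\times Q$ with the following properties.
\begin{enumerate}
\item It is a finite disjoint union of compact subsets of graphs of volume-preserving affine maps.
\item Exactly one plan with Lebesgue marginals is concentrated on $\Gamma$. It is induced by a bijection $T$, and its support is all of $\Gamma$.
\item Every fiber of either projection $\Gamma\to Q$ has at least two points. In particular, $T$ and $T^{-1}$ are nowhere continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to treat $n=2$. For $n>2$ one takes the product with the identity in the other coordinates and disintegrates plans over them. After a linear change of variables we may replace $Q$ by $R=[0,1]\times[0,36]$.

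\emph{Placing the vertices.} The \emph{type} of a vertex of $\mathcal G$ records its color, whether it is a buffer, and the level at which it was created modulo $3$. Number the types by $t=0,\dots,11$, with $t=0$ for the black vertices of level zero. Type $t$ will occupy the box $B_t=[0,1]\times[3t,3t+1]$. The maps
\[
\sigma_a(r)=\frac12+\frac{r+2a+1}{121},\qquad 0\le a\le21,
\]
send $[0,1]$ onto disjoint subintervals of $(\frac12,1)$. For $w=a_1\dots a_j$ put $\sigma_w=\sigma_{a_j}\circ\dots\circ\sigma_{a_1}$. The intervals $\sigma_w((0,\frac12))$, including that of the empty word, are pairwise disjoint.

Take one copy of $\mathcal G$ for each $r\in(0,\frac12)$. Place the vertex with label $w$ and type $t$ created in forming $G_j(\theta)$ at the point $(\theta,3t+\sigma_w(r))$. This placement is injective. Buffer edges and edges of level zero become vertical translations. Port--node edges become restrictions of the area-preserving maps
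\begin{equation}\label{eq:baker}
(\theta,3t+s)\mapsto(121\theta-d,\;3t'+\sigma_a(s)),\qquad \tfrac d{121}\le\theta\le\tfrac{d+1}{121},\quad0\le s\le1,
\end{equation}
where $a=d_1$ for black ports and $a=11+d_2$ for white ones. Replace every edge by two opposite arrows.

\emph{Using the remaining points.} Call a point of $R$ \emph{vacant} if no vertex is placed there. The black vertices of level zero fill the strip $[0,1)\times(0,\frac12)$. Let $x$ be such a vertex and $x'$ its white partner of level zero. List the vacant points among $x+(0,i/2)$, $1\le i\le71$, as $x_1,\dots,x_q$ by increasing height. Replace the arrow $x\to x'$ by the path
\[
x\to x_1\to\dots\to x_q\to x',
\]
and add a loop at each $x_i$. Almost every vacant point lies on exactly one such path. All arrows of the path except the last are vertical translations by at most $\frac32$. The last is a fixed vertical translation starting at $x_q=x+(0,\frac{71}2)$, away from all boxes.

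The vertices of each level fill finitely many rectangles. These accumulate only on horizontal lines whose heights lie in translates of the attractor of the maps $\sigma_a$, a null set. So there is a closed null set $Z\subset R$ such that, near each point outside $Z$, the incoming and outgoing arrows are given by a fixed finite family of affine maps. Let $\Gamma$ be the closure of the set of arrows starting outside $Z$.

\emph{Property 1.} Fix an ordered pair of boxes. The levels modulo $3$ tell whether the edges between them are given by \eqref{eq:baker}, by its inverse, or by a translation. The graphs \eqref{eq:baker} for different $d$ are disjoint, since over a common endpoint the images have first coordinates $1$ and $0$. These maps and their inverses start in a box and change the height by at least $2$, so their graphs also avoid the closures of the loops and the path arrows. Finally, different translations have disjoint graphs.

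\emph{Property 2.} Since all the affine maps preserve area, a plan on $\Gamma$ with Lebesgue marginals amounts to measurable weights on the arrows, with total outgoing and total incoming weight one at almost every point. These two conditions at the points $x_i$ force all arrows of a path to have the same weight. Hence, for almost every $r$, the arrows from black to white define a function $f$ as in Proposition \ref{prop:rigid}, and so do the arrows from white to black. Both functions equal the indicator of $m_\infty$, and this determines all weights.

Conversely, these weights define an area-preserving bijection $T$. By Lemma \ref{lem:limit}, every arrow starting outside $Z$ lies in the support of its plan. For a loop, apply the lemma to the port--node edge at the bottom vertex $x$: when this edge is used, the path is not.

\emph{Property 3.} Almost every point has at least two outgoing and two incoming arrows. Two points in one fiber lie in different compact pieces of $\Gamma$, so their distance is bounded below. By compactness every fiber has at least two points. If a representative of $T$ were continuous at $x$, the support would have only one point over $x$.
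\end{proof}

\begin{corollary}\label{cor:DF}
There are a finite union $X\subset\R^n$ of open cubes with disjoint closures and a cost $c\in C^\infty(\overline X\times\overline X)$, nondegenerate everywhere, such that the optimal plan between the uniform densities on $X$ is unique and is induced by a nowhere continuous bijection.
\end{corollary}
\begin{proof}
Cut $Q$ into closed cubes so small that each $\Gamma\cap(A\times B)$ lies in the graph of one invertible affine map $S$. On $A\times B$ put $c=|y-Sx|^2+e(x)$, where $e\ge0$ is smooth and vanishes exactly on the first projection of $\Gamma\cap(A\times B)$, which may be empty. Then move the cubes apart. The optimal plans are those concentrated on the zero set of $c$.
\end{proof}

\section{Nowhere continuous transport of vector and matrix densities}\label{sec:main}

\subsection{Transplanting a model to the manifold}\label{sec:transplant}

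\begin{definition}
A compact subset of $\R^n\times\R^n$ is \emph{graphical} if it lies in a smooth embedded $n$-dimensional submanifold on which both projections are local diffeomorphisms.
\end{definition}

Finite disjoint unions of graphical sets are graphical. We want to tile $M$ by copies of a graphical set $\Gamma\subset Q\times Q$. The following lemma keeps neighboring copies apart in $M\times M$.

\begin{lemma}
Cut $Q$ into $L^n$ equal closed cubes. For large $L$ there is a permutation $\pi$ of them such that the sets $A\times\pi(A)$ are disjoint from each other and from $\partial Q\times\partial Q$.
\end{lemma}
\begin{proof}
Choose $\pi$ with the fewest forbidden intersections, and suppose that $A$ is involved in one. For all but $O(L^{n-1})$ cubes $B$ the following holds: neither $B$ nor $\pi(B)$ meets $\partial Q$; the cube $B$ does not meet $A$; and $\pi(A')\cap\pi(B')=\emptyset$ whenever $A'$ meets $A$ and $B'$ meets $B$. Exchange the images of $A$ and such a $B$. Then neither is involved in a forbidden intersection, which contradicts minimality.
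\end{proof}

Put a rescaled copy of $\Gamma$ in each $A\times\pi(A)$. The union $\Gamma^\sharp$ is graphical and avoids $\partial Q\times\partial Q$.

Next, triangulate $M$ smoothly and cut each simplex into the $n+1$ cubes on which one barycentric coordinate is largest. This gives smooth embeddings $\phi_i\colon Q\to M$ whose images cover $M$ and have disjoint interiors. After composing with the triangular (Knothe--Rosenblatt) diffeomorphism of $Q$, we may assume that each $\phi_i^*\varrho$ is constant. Extend each $\phi_i$ to an embedding of a neighborhood of $Q$.

For small $\eta$ with $1/\eta\in\Z$, subdivide into \emph{cells} $\phi_q(Q)$, where $\phi_q(z)=\phi_i(\eta(m+z))$ and $q=(i,m)$. Put
\[
\Gamma_\eta=\bigcup_q(\phi_q\times\phi_q)(\Gamma^\sharp)\subset M\times M .
\]
We call the sets $\phi_q(A)$ \emph{tiles}. The set $\Gamma_\eta$ consists of copies of $\Gamma$ that pair the tiles bijectively. In the coordinates of two paired tiles, $\varrho$ is the same constant multiple of Lebesgue measure.

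\subsection{Costs with a prescribed set of minima}

In this subsection $d$ is either $d_M$ or the chordal distance of a smooth embedding of $M$ in a Euclidean space.

\begin{proposition}\label{prop:realize}
For each graphical $\Gamma\subset Q\times Q$ there is $k_0$ with the following property. Let $k\ge k_0$, and let $\Psi$ be a smooth function near $t_0\in(0,1)$ with $\Psi'(t_0)<0$. For all small $\eta$ there are smooth maps $v_0,v_1\colon M\to S^{k-1}$ such that the cost
\[
c(x,y)=d(x,y)^2+\Psi\big(v_0(x)\cdot v_1(y)\big)
\]
attains its minimum exactly on $\Gamma_\eta$ and is nondegenerate there. As $\eta\to0$, both maps converge in every $C^\beta$, $\beta<1$, to constants with first coordinate $\sqrt{t_0}$.
\end{proposition}
\begin{proof}
Put $\lambda=1/|\Psi'(t_0)|$. Near the diagonal define $\kappa$ by
\[
d^2+\Psi(t_0+\lambda\kappa)=\Psi(t_0),
\]
so that $\kappa=d^2+O(d^4)$. On $Q'\times Q'$, where $Q'=[-1,2]^n$, put $\kappa_q(z,z')=\eta^{-2}\kappa(\phi_qz,\phi_qz')\ge0$. As $\eta\to0$, these functions approach in $C^\infty$ a compact family of positive-definite quadratic forms in $z'-z$, independent of $\Psi$. So for small $\eta$ they are uniformly convex in $z'$, and the constants below depend on neither $\Psi$ nor $\eta$.

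\emph{One cell.} Take a fine smooth partition of unity on $\R^n$. Let $\omega_a(z,z')$ run over those products of two of its members whose support meets $\Gamma^\sharp$. Then $\omega=\sum\omega_a\le1$, with equality near $\Gamma^\sharp$. On a product neighborhood of each support, the submanifold containing $\Gamma^\sharp$ is the graph of a local diffeomorphism $S_a$. Choose smooth $e_a\ge0$ vanishing exactly where $(z,S_az)\in\Gamma^\sharp$, and put
\begin{gather*}
\ell_{qa}(z,z')=\kappa_q(z,S_az)+\partial_{z'}\kappa_q(z,S_az)\,(z'-S_az),\\
K_q=\sum_a\omega_a\,\big(1+\ell_{qa}-e_a(z)\big).
\end{gather*}
Then
\begin{equation}\label{eq:slack}
1+\kappa_q-K_q=(1-\omega)(1+\kappa_q)+\sum_a\omega_a\,(\kappa_q-\ell_{qa}+e_a).
\end{equation}
By strict convexity, \eqref{eq:slack} is nonnegative and vanishes exactly on $\Gamma^\sharp$. At a point of $\Gamma^\sharp$ the relevant terms $\kappa_q-\ell_{qa}+e_a$ vanish together with their differentials, and all relevant $S_a$ have the same derivative $DS$. So the mixed Hessian of \eqref{eq:slack} there is $-(DS)^\top\partial_{z'}^2\kappa_q$, which is invertible.

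Each $\ell_{qa}$ is affine in $z'$. Hence $K_q(z,z')=f_q(z)\cdot g_q(z')$, where $f_q,g_q$ are smooth, supported inside $Q'$, uniformly bounded in $C^1$, and take values in a fixed $\R^p$.

\emph{Assembling the cells.} Transfer these functions to $M$ by $\phi_q$. If the partition of unity is fine enough, the transferred functions $\omega$ of different cells have disjoint supports in $M\times M$. Indeed, each point of $\Gamma^\sharp$ has a component at a definite distance from $\partial Q$, and the maps $\phi_q$ are uniformly bi-Lipschitz after rescaling by $\eta$.

Fix a large $\Lambda$. Color the cells so that sets $\phi_q(Q')$ of the same color are more than $\Lambda\eta$ apart. The number of colors can be bounded independently of $\eta$. Assign mutually orthogonal copies of $\R^p$ to the colors, and put $f=\sum f_q$ and $g=\sum g_q$. The sets $\phi_q(Q')$ have bounded overlap, so $|f|,|g|\le C$ with $C$ independent of $\Lambda$. We take $\Lambda^2>2(C^2+1)$. With $t_1=t_0-\lambda\eta^2$, define
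\begin{equation}\label{eq:v}
\begin{aligned}
v_0&=\Big(\sqrt{t_1},\ \sqrt\lambda\,\eta f,\ \sqrt{1-t_1-\lambda\eta^2|f|^2},\ 0\Big),\\
v_1&=\Big(\sqrt{t_1},\ \sqrt\lambda\,\eta g,\ 0,\ \sqrt{1-t_1-\lambda\eta^2|g|^2}\Big).
\end{aligned}
\end{equation}
This fixes $k_0$; for larger $k$ we append zeros. We have $v_0(x)\cdot v_1(y)=t_0+\lambda\eta^2(f(x)\cdot g(y)-1)$.

If $d(x,y)>\Lambda\eta$, then for small $\eta$
\[
c(x,y)-\Psi(t_0)\ge\Lambda^2\eta^2-2(C^2+1)\eta^2>0 .
\]
If $d(x,y)\le\Lambda\eta$, then $f(x)\cdot g(y)=\sum_qK_q$, and $c-\Psi(t_0)$ is a smooth positive multiple of $1+\eta^{-2}\kappa-\sum_qK_q$. Locally this function is either \eqref{eq:slack} for a single $q$ or at least one. This proves the statements about the minimum. Finally, $\eta f$ and $\eta g$ are $O(\eta)$ and bounded in $C^1$, so they tend to zero in $C^\beta$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
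There is $k_0=k_0(M,\varrho)$ such that for every $k\ge k_0$, in both the vector and the matrix model, there are smooth maps $s_0,s_1\colon M\to\mathcal F$ with the following properties.
\begin{enumerate}
\item The optimal plan between $(\varrho,s_0)$ and $(\varrho,s_1)$ is unique, and the cost is nondegenerate on its support.
\item The plan is induced by a $\varrho$-preserving bijection $T$, and both $T$ and $T^{-1}$ are nowhere continuous.
\item The two-point problem has no smooth minimizer, and the time-one maps of every minimizing sequence converge to $T$ in measure.
\end{enumerate}
Given $\beta<1$, the maps $s_0,s_1$ can be taken arbitrarily close in $C^\beta$ to the same constant.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:realize} with $d=d_M$ to the set $\Gamma$ of Theorem \ref{thm:cube}. In the vector model take $s_i=v_i$, $\Psi(t)=2\arccos^2t$, and $t_0$ close to one.

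In the matrix model put $S_\epsilon(v)=(1-\epsilon)I/k+\epsilon\,vv^\top$. By $\mathrm O(k)$-invariance,
\[
d_{\mathcal F}(S_\epsilon(v),S_\epsilon(v'))^2=\Psi_\epsilon(v\cdot v')
\]
for some function $\Psi_\epsilon$. The squared distance is smooth near $(I/k,I/k)$, so $\epsilon^{-2}\Psi_\epsilon(t)\to\frac{k^2}2(1-t^2)$ smoothly near $t_0=\frac12$ as $\epsilon\to0$. Fix a small $\epsilon$, and take $\Psi=\Psi_\epsilon$ and $s_i=S_\epsilon(v_i)$. This is legitimate because $k_0$ does not depend on $\Psi$.

In both cases the cost \eqref{eq:cost} is minimal exactly on $\Gamma_\eta$. By Theorem \ref{thm:cube}, applied to each pair of tiles, exactly one plan with marginals $\varrho$ is concentrated on $\Gamma_\eta$. It is therefore the unique optimal plan, and statements 1 and 2 follow. Statement 3 follows from Proposition \ref{prop:relax}.
\end{proof}

\begin{corollary}\label{cor:euclid}
There are smooth embeddings $\iota_0,\iota_1$ of $M$ in a Euclidean space such that the quadratic optimal plan between $\iota_{0*}\varrho$ and $\iota_{1*}\varrho$ is unique and is induced by a nowhere continuous bijection $\iota_0(M)\to\iota_1(M)$.
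\end{corollary}
\begin{proof}
Take any smooth embedding $\iota$, its chordal distance $d$, and $\Psi(t)=2-2t$. For $\iota_i=(\iota,v_i)$ the cost of Proposition \ref{prop:realize} is $|\iota_0(x)-\iota_1(y)|^2$. Conclude as above.
\end{proof}

\section{Transport with rough potentials}\label{sec:rough}

In the previous example the Kantorovich potentials are constant. We now make them rough. Smooth perturbations of the cost will be carried back by an angle-doubling map and will add up to a series of Weierstrass type.

\begin{theorem}\label{thm:rough}
Let $\delta>0$. For all sufficiently large $k$, in both models, there are smooth states $(\varrho_0,s_0)$ and $(\varrho,s_1)$ with a unique optimal plan $\gamma$, such that the cost is nondegenerate on the support of $\gamma$ and the following holds. There is an open set $U\subset M$ with $\varrho(U)>1-\delta$ such that $\gamma(W\cap(U\times M))=0$ for every $\beta>0$ and every $n$-dimensional $C^{1,\beta}$ submanifold $W\subset M\times M$.
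\end{theorem}

\subsection{A cost with two branches}

Embed two disjoint copies $P_0,P_1$ of $(\R/2\pi\Z)\times(-\frac12,2)\times(-2,2)^{n-2}$, with coordinates $(\theta,r,\zeta)$, in the interior of $Q$. Let $A\subset P_0\cup P_1$ be given by $-\frac14\le r\le1$ and $|\zeta|_\infty\le1$. Define a map on $A$, exchanging the two copies, by
\[
F(\theta,r,\zeta)=\Big(2\theta,\ \frac r{1+r},\ \zeta\Big).
\]
For $i\ge0$ let $U_i\subset P_{i\bmod2}$ be given by $i+1<1/r<i+2$ and $|\zeta|_\infty<1$. In the \emph{level coordinates} $(\theta,s,\zeta)$, where $s=1/r-i$, the double cover $F\colon U_i\to U_{i+1}$ is the linear map $L=\operatorname{diag}(2,1,\dots,1)$. The set $F(A)$ does not meet $U_0$.

Fix a smooth $\chi(s,\zeta)\ge0$ that is positive exactly on an open box with closure in $(1,2)\times(-1,1)^{n-2}$. Let $K_i\subset U_i$ be its support, and let $K$ be the closure of $\bigcup K_i$. Then $K$ lies in the interior of $A$, and $F^{-1}(K)\subset K$. By composing the embeddings with a diffeomorphism of $Q$, we arrange that $K_0$ has volume greater than $1-\delta$.

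The union $\Gamma$ of the diagonal of $Q$ and the graph of $F$ is graphical. As in the proof of Theorem \ref{thm:main}, we obtain a cost $c$ of the form \eqref{eq:cost} that is minimal exactly on $\Gamma_\eta$ and nondegenerate there. We subtract its minimum value. The construction below is made in each pair of tiles separately, so we identify both tiles with $Q$. The set $U$ will be the union of the interiors of the copies of $K_0$.

Fix a cutoff $\chi_1$ supported in $P_1$ and equal to one near $K\cap P_1$. For a small smooth function $e$ supported in $K\cap P_0$, let $c_e$ be the cost obtained by replacing $v_0(x)\cdot v_1(y)$ with $v_0(x)\cdot v_1(y)-e(x)\chi_1(y)$. It again has the form \eqref{eq:cost}: append to \eqref{eq:v} the coordinates $-e/b$ and $b\chi_1$, with $b>0$ small and fixed, and adjust the square roots. One extra coordinate serves all tiles, since the terms that mix unpaired tiles are small and supported away from $\Gamma_\eta$. Near the diagonal, $c_e=c$.

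Let $\psi$ be small in $C^2$ and supported in $K$. By nondegeneracy, the equation
\begin{equation}\label{eq:branches}
\partial_xc_e(x,T_ax)=d\psi(x),\qquad a=1,2,
\end{equation}
defines a $C^1$ diffeomorphism $T_1$ close to the identity and a map $T_2$ on $A$ that is $C^1$-close to $F$. Put $G=T_1^{-1}T_2$, and define $\bar\psi(T_1x)=c_e(x,T_1x)-\psi(x)$. Then $d\bar\psi(T_1x)=\partial_yc_e(x,T_1x)$, so $\bar\psi$ is also small in $C^2$. Outside $K$ we have $T_1=\id$, $G=F$ and $\bar\psi=0$.

We look for $e$, $\psi$, a positive density $\varrho_0$, and a density $0\le\alpha\le\varrho_0$ supported in $A$, such that
\begin{align}
\psi(x)+\bar\psi(T_2x)&=c_e(x,T_2x)\quad\text{on }A,\label{eq:tight}\\
\alpha-G_*\alpha&=\varrho_0-T_1^*\varrho .\label{eq:flux}
\end{align}

\begin{lemma}\label{lem:optimal}
Suppose that $e$ and $\psi$ are sufficiently small in $C^2$, that \eqref{eq:tight} and \eqref{eq:flux} hold, and that $G(K_i)\subset K_{i+1}$ for all $i$. Then
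\[
\gamma=(\id,T_1)_*(\varrho_0-\alpha)+(\id,T_2)_*\alpha
\]
is the unique $c_e$-optimal plan between $\varrho_0$ and $\varrho$.
\end{lemma}
\begin{proof}
The marginals are correct by \eqref{eq:flux}. We claim that $H=c_e-\psi(x)-\bar\psi(y)$ is nonnegative and vanishes exactly on the two graphs.

Away from $\Gamma_\eta$ the function $H$ is positive by smallness. Near $\Gamma$ it differs from $c$ only close to the part of $\Gamma$ over $K$. On $\Gamma$ the Hessian of $c$ is nonnegative with invertible mixed block, so both diagonal blocks are positive definite. Thus, on a fixed neighborhood of that part, $H$ is strictly convex in $x$ and in $y$ separately. Near the diagonal, $H(\cdot,y)$ has the critical point $T_1^{-1}y$ with value zero. Near the graph of $F$, the function $H(x,\cdot)$ vanishes at $T_2x$, and differentiating \eqref{eq:tight} shows that this point is critical. The claim follows. Hence $\gamma$ is optimal, and every optimal plan lies on the two graphs.

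Any optimal plan is therefore given by the same formula with another solution $\alpha'$ of \eqref{eq:flux}. The difference $\nu=\alpha-\alpha'$ satisfies $G_*\nu=\nu$. So $|\nu|\le G_*|\nu|$, and equality holds because the masses agree. Thus $|\nu|$ is a finite absolutely continuous $G$-invariant measure on $A$. But no point with $r\ne0$ is recurrent, since $G(K_i)\subset K_{i+1}$ and $F$ strictly decreases $r$ there. By Poincar\'e recurrence, $\nu=0$.
\end{proof}

\subsection{Adding one frequency}

Call $(e,\psi,\alpha,\varrho_0)$ a \emph{finite solution} if it is smooth and satisfies \eqref{eq:tight} and \eqref{eq:flux}, the functions $e,\psi$ are small in $C^2$ and supported in finitely many $K_i$, the inequalities $0<\alpha<\varrho_0$ hold on $K$, and each $G\colon U_i\to U_{i+1}$ is a double cover. Since $G=F$ outside $K_i$, the last condition gives $G^{-1}(K_{i+1})=K_i$. In the level coordinates of $U_0$ write
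\[
\Delta_hf(x)=f(x+h)-2f(x)+f(x-h).
\]

\begin{proposition}\label{prop:step}
Given a finite solution and $j\ge2$, there are a finite solution $(\tilde e,\tilde\psi,\tilde\alpha,\tilde\varrho_0)$, arbitrarily close to it in $C^j\times C^2\times C^0\times C^j$, and a vector $h$ with $0<|h|<1/j$, such that
\[
|\Delta_h\,d\tilde\psi|\ge2|h|^{1+1/j}
\]
on $K_0$ outside a set of measure less than $1/j$.
\end{proposition}
\begin{proof}
Suppose that $e$ and $\psi$ vanish on $U_i$ for $i\ge N'$. Let $N$ be a large even integer and $\epsilon=\exp(-\sqrt N)$. Below, $m$ is any fixed integer, and $C$ denotes constants that depend on $m$ and on the given solution but not on $N$. Note that $N^C\epsilon\to0$. On levels up to $N+1$, passing between the level coordinates and those of $Q$ changes $C^m$ norms by at most a factor $N^C$.

\emph{The top level.} On $U_N$ put
\[
\tilde\psi=\epsilon\,4^{-N}\chi\cos\theta .
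\]
Choose the value $\tilde e(x)$ so that the minimum of $c_{\tilde e}(x,\cdot)$ near $F(x)$ equals $\tilde\psi(x)$. Since $\Psi'<0$, the implicit function theorem gives $\tilde e(x)$ as a smooth function of $x$ and $\tilde\psi(x)$ that vanishes with $\tilde\psi(x)$. Outside $U_N$ keep $\tilde e=e$, and on the levels $i>N$ keep $\tilde\psi=0$. Then \eqref{eq:tight} holds on $U_N$, and there $\tilde e$ and $\tilde G-F$ are $O(N^C4^{-N})$ in $C^m$.

\emph{The lower levels.} The relations
\[
p=\partial_xc_e(x,y),\qquad\partial_yc_e(x,y)=\partial_yc_e(x',y),\qquad p'=\partial_xc_e(x',y),
\]
with $y$ and $x'$ near $F(x)$, define a local diffeomorphism $\Phi(x,p)=(x',p')$ near the zero section of $T^*A$. It is symplectic, because
\begin{equation}\label{eq:exact}
p\,dx-p'\,dx'=d\big(c_e(x,y)-c_e(x',y)\big).
\end{equation}
By \eqref{eq:tight}, it maps the graph of $d\psi$ into itself and acts on it as $G$. Lift the angle to $\R$. For $z=(\theta,s,\zeta)$ in the lift of $U_N$ and $0\le i\le N$, put
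\[
(x_i,p_i)(z)=\Phi^{i-N}(z,d\tilde\psi(z)),\qquad(x_i^0,p_i^0)(z)=\Phi^{i-N}(z,0).
\]
As maps to $T^*U_i$, these have period $2\pi\,2^{N-i}$ in $\theta$. All norms of these maps are taken in the variable $z$.

On the levels from $N'$ to $N$, the symplectic map $\Phi$ preserves the zero section and acts on it as $L$. Hence
\begin{equation}\label{eq:normal}
\Phi^{-1}(x,p)=\big(L^{-1}x+B_1(x,p)[p],\ \ Lp+B_2(x,p)[p,p]\big),
\end{equation}
where $B_1,B_2$ have $C^m$ norms at most $N^C$ for $|p|\le N^{-C}$. As long as $\|x_i-x_i^0\|_{C^m}\le1$ and $\|p_i\|_{C^m}\le2^{-N}$, this gives
\begin{align*}
\|p_{i-1}\|_{C^m}&\le2\big(1+N^C2^{-N}\big)\|p_i\|_{C^m},\\
\|x_{i-1}-x_{i-1}^0\|_{C^m}&\le\|x_i-x_i^0\|_{C^m}+N^C\|p_i\|_{C^m}.
\end{align*}
By downward induction, both provisos hold and $\|p_i\|_{C^m}\le C\epsilon2^{-N-i}$ for $i\ge N'$. The remaining $N'$ steps apply fixed smooth maps. So, for all $0\le i\le N$,
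\begin{equation}\label{eq:close}
\|(x_i,p_i)-(x_i^0,p_i^0)\|_{C^m}\le N^C\epsilon\,2^{-N}.
\end{equation}
The map $x_i^0$ equals $L^{i-N}$ for $i\ge N'$, and is a fixed diffeomorphism composed with $L^{N'-N}$ for $i<N'$. Therefore $\|(Dx_i^0)^{-1}\|_{C^m}\le C2^N$, and
\begin{equation}\label{eq:jac}
\|Dx_i\,(Dx_i^0)^{-1}-I\|_{C^m}\le N^C\epsilon,\qquad \|\det Dx_i^0\|_{C^m}\le C2^{i-N},\qquad\det Dx_i^0\ge C^{-1}2^{i-N}.
\end{equation}
Thus $x_i\circ(x_i^0)^{-1}$ is a diffeomorphism of $U_i$, equal to the identity outside $K_i$ and $C^1$-close to it.

Define $y_i$ near $x_i$ by $\partial_xc(x_i,y_i)=p_i$, and for $i<N$ put successively
\[
\tilde\psi(x_i)=\tilde\psi(x_{i+1})+c_e(x_i,y_{i+1})-c_e(x_{i+1},y_{i+1}).
\]
This function vanishes outside $K_i$, and $d\tilde\psi(x_i)=p_i$ by \eqref{eq:exact}. Consequently $\tilde T_1x_i=y_i$, $\tilde T_2x_i=y_{i+1}$ and $\tilde Gx_i=x_{i+1}$. So \eqref{eq:tight} holds, and $\tilde G$ is again a double cover on each level. By \eqref{eq:close} and \eqref{eq:jac}, $\|\tilde\psi-\psi\|_{C^2}\le N^C\epsilon$.

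\emph{The densities.} On $U_0,\dots,U_{N-1}$ define $\tilde\alpha$ successively by
\[
\tilde\alpha=\tilde G_*\tilde\alpha+\varrho_0-\tilde T_1^*\varrho ,
\]
where the first term on the right is zero on $U_0$. Elsewhere keep $\tilde\alpha=\alpha$, and define $\tilde\varrho_0$ by \eqref{eq:flux}. Then $\tilde\varrho_0$ has the same mass as $\varrho_0$ and differs from it only on $K_N\cup K_{N+1}$.

To estimate these changes, put $b_i=x_i^*\varrho_0-y_i^*\varrho$, and define $a_{-1}=0$ and
\[
a_i(\theta,\cdot)=a_{i-1}(\theta,\cdot)+a_{i-1}(\theta+2\pi\,2^{N-i},\cdot)+b_i(\theta,\cdot).
\]
Then $a_i=x_i^*\tilde\alpha$ for $i<N$. Let $y_i^0,b_i^0,a_i^0$ be the same objects for the given solution. The maps $y_i,y_i^0$ also satisfy \eqref{eq:close} and \eqref{eq:jac}, so $\|b_i-b_i^0\|_{C^m}\le N^C\epsilon2^{i-N}$. The difference $a_i-a_i^0$ is the sum, over $l\le i$, of $2^{i-l}$ translates of $b_l-b_l^0$. Hence
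\[
\|a_i-a_i^0\|_{C^m}\le N^C\epsilon\,2^{i-N}.
\]
Dividing by the Jacobians \eqref{eq:jac} gives $\|\tilde\alpha-\alpha\|_{C^0}\le N^C\epsilon$. On $U_N$ we have $\tilde\varrho_0-\varrho_0=a_N^0-a_N$, and on $U_{N+1}$ we have $\tilde\varrho_0-\varrho_0=F_*\alpha-\tilde G_*\alpha$. Both are $O(N^C\epsilon)$ in $C^m$. For large $N$ we have therefore obtained a finite solution as close to the given one as we wish.

\emph{The oscillation.} Summing the quadratic errors in \eqref{eq:normal} gives
\[
p_{N'}(z)=-\epsilon\,2^{-N-N'}\chi(z)\sin\theta\;(1,0,\dots,0)+O(N^C4^{-N}).
\]
In the symplectic coordinates $(x,p-d\psi(x))$, the map $\Phi$ preserves the zero section and acts on it as $G$. So the last $N'$ steps multiply this covector by $(DG^{N'})^\top$, up to a quadratic error.

Let $\Theta$ be the angular component of $G^{N'}$ on $U_0$; it is a submersion. By \eqref{eq:close}, $\theta=2^{N-N'}\Theta(x_0(z))+O(N^C\epsilon)$ modulo $2\pi$. Hence, uniformly on $U_0$,
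\[
d\tilde\psi-d\psi=\epsilon\,2^{-N}\Big(\xi\,\sin(2^{N-N'}\Theta)+o(1)\Big),\qquad\xi=-2^{-N'}(\chi\circ G^{N'})\,d\Theta .
\]
The smooth covector field $\xi$ does not depend on $N$ and has no zeros in the interior of $K_0$. By Fubini's theorem there is a vector $h_0$ with $d\Theta(h_0)\notin2\pi\Z$ almost everywhere. Put $h=2^{N'-N}h_0$. Since $\Delta_h\,d\psi=O(4^{-N})$, on $K_0$ we get
\[
\Delta_h\,d\tilde\psi=\epsilon\,2^{-N}\Big(2\big(\cos d\Theta(h_0)-1\big)\,\xi\,\sin(2^{N-N'}\Theta)+o(1)\Big).
\]
The phase $2^{N-N'}\Theta$ becomes equidistributed as $N\to\infty$. So, outside a set of measure less than $1/j$, the norm of the large bracket is bounded below independently of $N$. It remains to note that $\epsilon2^{-N}/|h|^{1+1/j}\to\infty$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Start with $e=\psi=0$, a small smooth density $\alpha$ that is positive exactly on the interior of $A$, and $\varrho_0=\varrho+\alpha-F_*\alpha$. Apply Proposition \ref{prop:step} for $j=2,3,\dots$, obtaining vectors $h_j$. Choose the successive changes so small that $e$ and $\varrho_0$ converge in $C^\infty$, $\psi$ converges in $C^2$, $\alpha$ converges uniformly, and the limit satisfies the hypotheses of Lemma \ref{lem:optimal}. We also make the changes after step $j$ so small that, in the limit,
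\begin{equation}\label{eq:osc}
|\Delta_{h_j}d\psi|\ge|h_j|^{1+1/j}\quad\text{on $K_0$ outside a set of measure less than $1/j$.}
\end{equation}
Lemma \ref{lem:optimal} gives the unique optimal plan $\gamma$.

Suppose that $\gamma$ charges the part of a $C^{1,\beta}$ submanifold $W$ over the interior of $K_0$, where we may assume $\beta<1$. Then, for some $a\in\{1,2\}$, we have $(x,T_ax)\in W$ for $x$ in a set of positive measure. At a density point of this set, $W$ is tangent to the $C^1$ graph of $T_a$, so nearby $W$ is the graph of a $C^{1,\beta}$ map. By \eqref{eq:branches}, $d\psi$ agrees with a $C^{1,\beta}$ covector field on a set $E\subset K_0$ of positive measure. Hence $|\Delta_hd\psi|\le C|h|^{1+\beta}$ on $E\cap(E+h)\cap(E-h)$. The measure of this intersection tends to that of $E$ as $h\to0$. This contradicts \eqref{eq:osc} for large $j$.
\end{proof}

As in Corollary \ref{cor:euclid}, the theorem also holds for the quadratic cost between two smooth embeddings of $M$ in a Euclidean space.

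\section{Further questions on the two-point problem}\label{sec:questions}

Theorems \ref{thm:main} and \ref{thm:rough} exclude a partial regularity theorem for all smooth data. They leave the following questions open.
\begin{enumerate}
\item Does partial regularity hold for generic smooth data, or for real-analytic data with a unique optimal plan? Our examples use exact ties between branches and flat functions. We do not claim that they survive perturbations.
\item What is the least number $k$ of components for which Theorem \ref{thm:main} holds? In particular, does Corollary \ref{cor:euclid} hold for hypersurfaces?
\item We treated the balanced models. Do the unbalanced models of \cite{KM}, where the mass can also change, behave in the same way?
\end{enumerate}

\appendix
\section{Approximation of plans by smooth paths}\label{app}

We use the smooth form of the Benamou--Brenier formula \cite{OW}: for smooth positive probability densities on a closed connected Riemannian manifold, $W_2^2$ is the infimum of $\int_0^1\!\int_M|u|^2\varrho\,dt$ over smooth positive solutions of $\dot\varrho+L_u\varrho=0$ joining them.

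\begin{proof}[Proof of Proposition \ref{prop:relax}]
By \eqref{eq:action}, the action of a path is at least $\int c(x,\varphi_1(x))\,\varrho_0$. This gives one inequality.

For the other, fix a plan $\gamma$ and $\epsilon>0$. Choose $\gamma'=\frac1m\sum\delta_{(x_i,y_i)}$ with $W_2(\gamma,\gamma')<\epsilon$, where the $x_i$ are distinct and so are the $y_i$. Since $n\ge2$, minimizing geodesics from $x_i$ to $y_i$ can be perturbed, arbitrarily little in $C^1$ and with fixed endpoints, so that no two occupy the same point at the same time. Extend this motion to a smooth isotopy $g_t$ of $M$.

Let $\sigma$ be a smooth positive probability density close enough, in the weak topology, to $\frac1m\sum\delta_{x_i}$. Then $(\id,g_1)_*\sigma$ is $2\epsilon$-close to $\gamma$, and the $L^2(\sigma)$-length of $g_t$ is at most $(\int d_M^2\,d\gamma)^{1/2}+O(\epsilon)$. By the quoted formula, smooth isotopies of length $O(\epsilon)$ carry $\varrho_0$ to $\sigma$ and $g_{1*}\sigma$ to $\varrho_1$. Concatenate the three isotopies, and reparametrize smoothly so that the energy is within $\epsilon$ of the squared length. The resulting isotopy satisfies
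\[
\varphi_{1*}\varrho_0=\varrho_1,\qquad W_2\big((\id,\varphi_1)_*\varrho_0,\gamma\big)=O(\epsilon),\qquad\int_M\int_0^1|\dot\varphi_t|^2\,dt\,\varrho_0\le\int d_M^2\,d\gamma+O(\epsilon).
\]
Let $s_t(\varphi_t(x))$ follow the minimizing geodesic from $s_0(x)$ to $s_1(\varphi_1(x))$. By strong convexity this defines a smooth path, and its action is at most $\int c\,d\gamma+O(\epsilon)$.

The two values therefore agree. Along a minimizing sequence, the plans $(\id,\varphi_1)_*\varrho_0$ are minimizing for the continuous cost $c$, so all their weak limit points are optimal. This gives convergence to a unique optimal plan. If that plan is induced by $T$, then by Lusin's theorem $d_M(T(x),y)$ is continuous on $E\times M$ for compact sets $E$ of almost full $\varrho_0$-measure. Weak convergence then gives $\int d_M(T,\varphi_1)\,\varrho_0\to0$.
\end{proof}

\end{document}
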